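\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent Proof. \ }{\hfill QED.\par\medskip}

\def\bbR{\mathbb{R}}
\def\bbH{\mathbb{H}}
\def\calX{\mathcal{X}}
\def\calI{\mathcal{I}}
\def\tr{\mathrm{tr}}
\def\eps{\varepsilon}

\begin{document}
\title{On statistical models with symmetric $f$-divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, up to a sufficient statistic, the Cauchy family is the only real-analytic family of distributions on the line or the circle which has at least two parameters and whose $f$-divergences are all symmetric.
No group structure is assumed. On the line, we require the likelihood ratios to have limits at infinity.
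Next, we consider smooth models with more than $d$ parameters on a compact manifold of dimension $d\geq 2$, whose $f$-divergences are all functions of the chi-squared divergence.
We show that such a model has exactly $d+1$ parameters, that its Fisher-Rao manifold is harmonic, and that this manifold determines the divergences.
Conversely, the Poisson kernel of every non-flat, non-compact, simply connected harmonic manifold defines a model whose $f$-divergences are functions of the chi-squared divergence.
Finally, we exhibit matrix-variate families with arbitrary scale matrices and symmetric $f$-divergences.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\bbH=\bbR\times(0,\infty)$, and denote the Cauchy density with parameter $(l,s)\in\bbH$ by
$$
c_{l,s}(x):=\frac{s}{\pi((x-l)^2+s^2)}.
$$
A {\em model} is a family $(p_\theta)_{\theta\in\Theta}$ of positive probability densities on a sample space $\calX$.
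Its members are compared by the $f$-divergences~\cite{Csiszar}
$$
I_f(p:q):=\int_\calX p\, f(q/p)\,dx,
$$
where $f$ is convex on $(0,\infty)$, strictly convex at $1$, and $f(1)=0$.
The generator $(u-1)^2$ gives the chi-squared divergence $\chi$.

Chyzak and Nielsen~\cite{CN} computed the Kullback-Leibler divergence between Cauchy densities and found it symmetric.
Nielsen and Okamura~\cite{NO} then proved that for every $f$ there is a function $h_f$ with
\begin{equation}\label{eq:NO}
I_f(c_{l_1,s_1}:c_{l_2,s_2})=h_f(\chi),\qquad \chi=\frac{(l_1-l_2)^2+(s_1-s_2)^2}{2s_1s_2}.
\end{equation}
This formula contains two properties which make sense for any model.
We call a model {\em symmetric} if $I_f(p_{\theta_1}:p_{\theta_2})=I_f(p_{\theta_2}:p_{\theta_1})$ for all $f,\theta_1,\theta_2$.
We call it {\em isotropic} if each of its $f$-divergences is a function of its chi-squared divergence.

The proof of \eqref{eq:NO} rests on the M\"obius invariance of the Cauchy family~\cite{McCullagh}; see~\cite{NO2} for general transformation models.
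The same invariance explains why the Kullback-Leibler divergence between spherical Cauchy distributions~\cite{KM} depends only on the hyperbolic distance~\cite{SH}.
In the converse direction, Knight's characterization of the Cauchy family~\cite{Knight} takes invariance as its hypothesis.
Nielsen and Okamura asked whether the Cauchy family is the only symmetric location-scale family on $\bbR$~\cite[Remark 4]{NO}.
We study the underlying question for models on which no group is assumed to act: which models are symmetric, and which are isotropic?

In \S\ref{sec:sym}, we classify the symmetric analytic models with at least two parameters on a one-dimensional sample space, under a mild condition at the ends of that space.
They all have exactly two parameters and reduce to the Cauchy family by a sufficient statistic (Theorem~\ref{thm:main}).
The M\"obius structure is therefore a consequence of the symmetry.

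In \S\ref{sec:iso}, we turn to higher dimensions.
We prove that an isotropic model with more parameters than its compact sample space has dimensions lives on a harmonic manifold (Theorem~\ref{thm:iso}).
Conversely, Poisson kernels of harmonic manifolds are isotropic (Theorem~\ref{thm:converse}).
The closest earlier results go from geometry to statistics.
Besson, Courtois and Gallot~\cite{BCG} embedded rank-one symmetric spaces by the square roots of their Poisson kernels.
Itoh, Shishido and Satoh~\cite{IS1,IS2} showed that the Fisher metric of the Poisson kernel is a multiple of the original metric on these spaces and on Damek-Ricci spaces.
Theorem~\ref{thm:iso} recovers the geometry from a purely statistical hypothesis.

In \S\ref{sec:matrix}, we give symmetric families with arbitrary scale matrices.
Appendix~\ref{app} contains a calculation used in \S\ref{sec:sym}.

\section{Symmetric $f$-divergences on the line and on the circle}\label{sec:sym}

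\subsection{A characterization of the Cauchy family}

\begin{lemma}\label{lem:nu}
Let $p_1,p_2$ be positive densities, and let $\nu$ be the image of $\sqrt{p_1p_2}\,dx$ under $L=\log(p_2/p_1)$.
The divergences $I_f(p_1:p_2)$ determine $\nu$ and are determined by it.
They are all symmetric if and only if $\nu$ is even.
\end{lemma}

\begin{proof}
We have $I_f(p_1:p_2)=\int e^{-u/2}f(e^u)\,d\nu(u)$.
The generators $1-u^z$, $0<z<1$, give the Laplace transform of $\nu$ on $(-\frac12,\frac12)$.
Exchanging $p_1$ and $p_2$ reflects $\nu$.
\end{proof}

Put $\ell_\theta=\log p_\theta$, and let $S_\theta=\nabla_\theta\ell_\theta$ be the score.

\begin{theorem}\label{thm:main}
Let $\calX$ be an open interval or a circle, and let $\Theta\subset\bbR^n$ be open and connected, with $n\geq2$. Assume the following.
\begin{enumerate}
\item[(A)] $\ell_\theta(x)$ is real-analytic on $\Theta\times\calX$.
\item[(B)] For some $\theta$, the constant $1$ and the $n$ components of $S_\theta$ are linearly independent functions on $\calX$.
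\item[(C)] If $\calX$ is an interval, each ratio $p_{\theta_2}/p_{\theta_1}$ has a limit in $[0,\infty]$ at each end of $\calX$.
\end{enumerate}
Then the model is symmetric if and only if $n=2$ and there are analytic maps $T:\calX\to\bbR\cup\{\infty\}$ and $\lambda:\Theta\to\bbH$ such that $T$ is a sufficient statistic with density $c_{\lambda(\theta)}$ under $p_\theta$.
\end{theorem}

Condition (B) says that the $n$ parameters are effective, and (C) only rules out likelihood ratios which keep oscillating at an end.

The ``if'' part follows from \eqref{eq:NO}, since sufficient statistics preserve $f$-divergences.
For the converse, we assume that the model is symmetric and that $n=2$; the case $n\geq3$ is excluded in \S\ref{sec:end}.
The idea is that a maximum of $L$ creates a singularity of $\nu$, which must be mirrored by a minimum.
The first two terms of this singularity will determine the model.

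We repeatedly use the fact that an analytic function on a connected open set vanishes either identically or on a Lebesgue-null set.
Primes denote derivatives in the sample variable, and $\wedge$ is the determinant of two vectors of $\bbR^2$.

\subsection{Critical points of the likelihood ratios}

By (A) and (B), there is a point of $\Theta\times\calX$ where the Wronskians $S\wedge S'$ and $S'\wedge S''$ are both nonzero.
Since the first is nonzero,
$$
(x,\xi,t):=(x,\ell_\theta'(x),\ell_\theta(x))
$$
are analytic coordinates near that point.
Since the second is nonzero, $q:=\ell_\theta''(x)$ satisfies $\partial q/\partial t\neq0$.
We restrict the coordinates to a box $B\times J$ on which both Wronskians remain nonzero. Here $J$ is an interval of values of $t$.

For $(x,\xi)\in B$ and distinct $t_1,t_2\in J$, let $\theta_i$ be the parameter with coordinates $(x,\xi,t_i)$, and put $q_i=q(x,\xi,t_i)$.
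Order the pair $\tau=(\theta_1,\theta_2)$ so that $q_2<q_1$.
The function $L=L_\tau:=\ell_{\theta_2}-\ell_{\theta_1}$ satisfies
$$
L'(x)=0,\qquad L''(x)=q_2-q_1<0,\qquad L(x)=r:=t_2-t_1.
$$
By the implicit function theorem, $(x,\xi,t_1,t_2)$ are coordinates on a small open set $\Pi$ of pairs. We shall shrink $\Pi$ several times.
Differentiation gives
\begin{equation}\label{eq:dr}
dr=S_{\theta_2}(x)\cdot d\theta_2-S_{\theta_1}(x)\cdot d\theta_1,\qquad
L''(x)\,dx=S'_{\theta_1}(x)\cdot d\theta_1-S'_{\theta_2}(x)\cdot d\theta_2.
\end{equation}
In particular $\partial_{\theta_1}x$, $\partial_{\theta_2}x$ and the mixed derivative $\partial_{\theta_1}\partial_{\theta_2}r$ do not vanish.

A {\em branch of sign $\eps=\pm1$} is an analytic map $z(\tau)\in\calX$, defined on a connected open subset of $\Pi$, such that $L'(z)=0$ and $L(z)=\eps r$.
Differentiating the last equation gives
\begin{equation}\label{eq:score}
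S_{\theta_i}(z)=\eps S_{\theta_i}(x),\qquad i=1,2.
\end{equation}
Differentiating the case $i=1$ in $\theta_2$ shows that $S'_{\theta_1}(z)\neq0$.
Since $L''(z)\,\partial_{\theta_1}z=S'_{\theta_1}(z)$, every branch consists of nondegenerate critical points.
If $\eps L''(z)<0$, we put
$$
\calI_z(k):=\int e^{-k(r-\eps L)}\sqrt{p_{\theta_1}p_{\theta_2}},
$$
where the integral is over a small neighborhood of $z$.
By Laplace's method, $\calI_z(k)$ has an asymptotic expansion in the powers $k^{-1/2},k^{-3/2},\dots$ as $k\to\infty$, with coefficients analytic in $\tau$.

\begin{lemma}\label{lem:laplace}
After shrinking $\Pi$, there are pairwise distinct branches $x_1=x,x_2,\dots,x_m$ of local maxima with sign $+1$, and $y_1,\dots,y_{\tilde m}$ of local minima with sign $-1$, such that $\tilde m\geq1$ and
\begin{equation}\label{eq:laplace}
\sum_{i}\calI_{x_i}(k)\quad\mbox{and}\quad\sum_j\calI_{y_j}(k)\quad\mbox{have the same asymptotic expansion}
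\end{equation}
for every $\tau\in\Pi$.
\end{lemma}

\begin{proof}
{\em Step 1: the ends.}
Take $\Pi$ to be a product of two discs.
Fix an end of $\calX$ and a sign $\eps$, and let $Z$ be the set of $\tau$ for which $L_\tau$ tends to $\eps r(\tau)$ at that end.
Suppose that $Z$ has positive measure.
By two applications of the Cauchy-Schwarz inequality, the quadruples $(\theta_1,\bar\theta_1,\theta_2,\bar\theta_2)$ whose four pairs all belong to $Z$ form a set of positive measure.
On that set
$$
r(\theta_1,\theta_2)+r(\bar\theta_1,\bar\theta_2)-r(\theta_1,\bar\theta_2)-r(\bar\theta_1,\theta_2)=0,
$$
because the same combination of the functions $L$ is identically zero.
By analyticity this equation holds everywhere, contradicting $\partial_{\theta_1}\partial_{\theta_2}r\neq0$.
Thus $Z$ is null.
By (C), for almost every $\tau$ the preimages under $L$ of small closed intervals around $r$ and $-r$ are compact.
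They contain finitely many critical points, since $L$ is analytic and not constant.

{\em Step 2: the critical points lie on branches.}
Each critical point $z$ of $L_\tau$ satisfies $L_\tau^{(j)}(z)=0\neq L_\tau^{(j+1)}(z)$ for some $j\geq1$.
By the implicit function theorem, these pairs $(\tau,z)$ are covered by countably many analytic graphs over connected open subsets of $\Pi$.
On each graph, the equations $L'(z)=0$ and $L(z)=\eps r$ hold together either identically or only on a null set.
Hence, for almost every $\tau$, all critical points with values $\pm r$ lie on a fixed countable collection of branches.

There are only countably many finite lists of these branches.
So one list $x_1=x,\dots,x_m,y_1,\dots,y_{\tilde m}$ enumerates without repetition the local maxima with value $r$ and the local minima with value $-r$, for all $\tau$ in a set $\Pi_0$ which is not null.
Shrink $\Pi$ to a ball which meets $\Pi_0$ in a non-null set and on which these branches are defined and distinct.

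{\em Step 3: the singularities of $\nu$.}
Let $\tau\in\Pi_0$.
By the Morse lemma and a partition of unity, the density of $\nu$ at $r-v$, for small $v>0$, is
$$
v^{-1/2}A(v)+C(v),
$$
where $A$ and $C$ are smooth up to $v=0$.
The first term is the contribution of the maxima $x_i$, and $A(0)>0$.
The second comes from the regular points and from any minima with value $r$.
Likewise the density at $-r+v$ is $v^{-1/2}\tilde A(v)+\tilde C(v)$, where the first term comes from the minima $y_j$.

Since $\nu$ is even, $A$ and $\tilde A$ have the same Taylor series.
These series determine the expansions in \eqref{eq:laplace}.
Thus $\tilde m\geq1$ and \eqref{eq:laplace} holds on $\Pi_0\cap\Pi$.
It extends to $\Pi$ by analyticity of the coefficients.
\end{proof}

\subsection{Reduction to one maximum and one minimum}

Take $\Pi$ to be a box in the coordinates $(x,\xi,t_1,t_2)$.
Let $z$ be one of the branches of Lemma~\ref{lem:laplace}, with sign $\eps$, and put $\zeta=\ell'_{\theta_1}(z)=\ell'_{\theta_2}(z)$.
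By \eqref{eq:score}, we have the identity of one-forms
$$
d[\ell_{\theta_1}(z)]-\zeta\,dz=S_{\theta_1}(z)\cdot d\theta_1=\eps\,(dt_1-\xi\,dx).
$$
Its exterior derivative is $dz\wedge d\zeta=\eps\,dx\wedge d\xi$.
Hence $(z,\zeta)$ is a function of $(x,\xi)$ alone, with Jacobian determinant $\eps$.
Using also $L(z)=\eps(t_2-t_1)$, we get a function $\gamma(x,\xi)$ such that
\begin{equation}\label{eq:gamma}
\ell_{\theta_i}(z)=\eps t_i+\gamma,\qquad d\gamma=\zeta\,dz-\eps\,\xi\,dx.
\end{equation}

Fix $\theta_i$ and move the other parameter so that $x$ varies.
Then $d\xi=q_i\,dx$ and $d\zeta=\ell''_{\theta_i}(z)\,dz$.
So the Jacobian matrix of $(x,\xi)\mapsto(z,\zeta)$ sends $(1,q_i)$ to $w(q_i)\,(1,\ell''_{\theta_i}(z))$, where
$$
w(q):=\partial_xz+q\,\partial_\xi z
$$
is an affine function of $q$.
Taking determinants, we obtain $w(q_1)w(q_2)L''(z)=\eps(q_2-q_1)$.
In particular $w(q_1)w(q_2)>0$.
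The leading terms in \eqref{eq:laplace} now give
\begin{equation}\label{eq:lead}
e^{t_1+t_2}\sum_{i}e^{\gamma_i}\sqrt{w_i(q_1)w_i(q_2)}=\sum_{j}e^{\tilde\gamma_j}\sqrt{\tilde w_j(q_1)\tilde w_j(q_2)}.
\end{equation}
Here $(\gamma_i,w_i)$ belongs to $x_i$ and $(\tilde\gamma_j,\tilde w_j)$ belongs to $y_j$. Note that $\gamma_1=0$ and $w_1=1$.

\begin{lemma}\label{lem:roots}
On an interval, square roots of pairwise non-proportional positive affine functions are linearly independent.
Let $V$ and $\tilde V$ each be spanned by finitely many square roots of positive affine functions.
If $\tilde V=FV$ for a positive non-constant continuous function $F$, then $\dim V=\dim\tilde V=1$.
\end{lemma}

\begin{proof}
Analytic continuation around the zero of one affine function changes the sign of its square root and of no other. This proves the first assertion.

Let $\sqrt{w_i}$ and $\sqrt{\tilde w_j}$ be bases of $V$ and $\tilde V$, and suppose that their common cardinality is at least $2$.
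We regard $\infty$ as the zero of a constant function.
For $j\neq j'$, the function $\sqrt{\tilde w_j/\tilde w_{j'}}$ has a branch point on the Riemann sphere at the zero of $\tilde w_j$.
It is also a quotient of two elements of $V$, and such a quotient can branch only at zeros of the $w_i$.
(At $\infty$, if no $w_i$ is constant, the common factor $\sqrt q$ cancels.)
Thus each $\tilde w_j$ is proportional to some $w_i$, and $FV\subset V$.
The values of $F$ are then roots of the characteristic polynomial of multiplication by $F$ on $V$.
So $F$ is constant, a contradiction.
\end{proof}

Fix $(x,\xi)$.
Let $V$ and $\tilde V$ be spanned by the functions $\sqrt{|w_i(q_1)|}$ and $\sqrt{|\tilde w_j(q_1)|}$ of $q_1$.
Collect the proportional terms in \eqref{eq:lead}; their coefficients remain positive.
By linear independence, as $q_2$ varies, the left-hand sides span $e^{t_1}V$ and the right-hand sides span $\tilde V$.
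Since $t_1$ is a non-constant function of $q_1$, Lemma~\ref{lem:roots} applies.
All the $w_i$ are therefore constant in $q$, all the $\tilde w_j$ are proportional to $\tilde w_1$, and $\tilde w_1$ is not constant in $q$.
With $y:=y_1$, this means
$$
\partial_\xi x_i=0,\qquad dy_j\wedge dy=0,\qquad \partial_\xi y\neq0.
$$

After shrinking, we may use $(x,y)$ in place of $(x,\xi)$ as coordinates, ranging over a product $I\times\tilde I$ of disjoint intervals of $\calX$.
Each $x_i$ is a function of $x$, and each $y_j$ is a function of $y$, with nonzero derivatives.
By \eqref{eq:score}, $S_\theta(x_i(x))=S_\theta(x)$ on an open set of $(\theta,x)$, and hence on $\Theta\times I$.
Thus $p_\theta(x_i(x))/p_\theta(x)$ does not depend on $\theta$.
The same holds for $p_\theta(y_j(y))/p_\theta(y)$.

By changing variables, we can therefore merge each sum in \eqref{eq:laplace} into a single integral.
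In it, $p_\theta$ is replaced by $Wp_\theta$, where $W$ is a positive analytic function on $I\cup\tilde I$ independent of $\theta$.
This replacement changes neither $L$ nor $S$, and only shifts $\xi,t,q$ by functions of $x$.
So we may assume that
$$
m=\tilde m=1,
$$
provided that we do not use the normalization of the densities.
We return to the original densities in \S\ref{sec:end}.

\subsection{A Lorentzian surface}

Put $G(x,y):=\tilde\gamma_1$ and $w:=\tilde w_1$.
By \eqref{eq:gamma},
$$
\ell_{\theta_i}(x)+\ell_{\theta_i}(y)=G,\qquad \ell'_{\theta_i}(x)=G_x,\qquad\ell'_{\theta_i}(y)=G_y,
$$
and $G_{xy}=\partial\xi/\partial y\neq0$.
Equation \eqref{eq:lead} becomes
$$
\big[w(q_1)e^{G-2t_1}\big]\big[w(q_2)e^{G-2t_2}\big]=1.
$$
For fixed $(x,\xi)$, the function $t\mapsto w(q(x,\xi,t))e^{G-2t}$ is analytic on an interval containing both $t_1$ and $t_2$.
It is constant near $t_1$, hence constant, and hence equal to $\pm1$.
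By reversing the orientation of $\tilde I$ if necessary, we make it equal to $1$.

For $\theta$ near $\theta_1$ or $\theta_2$, let $\phi$ and $\psi$ be the restrictions of $\ell_\theta$ to $I$ and $\tilde I$.
Define the curve $y=y_\theta(x)$ by $G_x(x,y)=\phi'(x)$.
Its slope is $w(q)$. Along this curve we thus have
\begin{equation}\label{eq:ode}
\phi'(x)=G_x,\qquad\psi'(y)=G_y,\qquad \phi+\psi=G,\qquad \frac{dy}{dx}=e^{2\phi-G}=e^{G-2\psi}.
\end{equation}
These equations are symmetric in $x$ and $y$.
They are also invariant under increasing changes of the coordinates $x$ and $y$, if we keep $e^\phi dx$, $e^\psi dy$ and $e^Gdx\,dy$ fixed.
The function
$$
\kappa:=e^{-G}G_{xy}\neq0
$$
is then invariant too.

\begin{remark}
Equations \eqref{eq:ode} say that $y_\theta$ is a geodesic of the Lorentzian metric $e^Gdx\,dy$, with length element $e^\phi dx$.
The curvature of this metric is a multiple of $\kappa$.
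This passage to a surface whose geodesics are the parameter values resembles Bryant's correspondence for Finsler surfaces of constant flag curvature~\cite{Bryant}.
\end{remark}

The second terms in \eqref{eq:laplace} give the following restriction on $G$, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:second}
The function $u:=|\kappa|^{-2/3}$ satisfies $u_{xx}=G_xu_x$ and $u_{yy}=G_yu_y$.
\end{lemma}

\subsection{The score lies on an ellipse}

\begin{lemma}\label{lem:const}
The function $\kappa$ is a negative constant.
\end{lemma}

\begin{proof}
Write $\kappa=\sigma\rho^{-3}$ with $\sigma=\pm1$ and $\rho>0$, so that $u=\rho^2$.
By Lemma~\ref{lem:second},
$$
\partial_x(e^{-G}u_{xy})=e^{-G}\big((G_xu_x)_y-G_xu_{xy}\big)=\kappa u_x,
$$
and similarly in $y$.
Since $\kappa\,du=d(-2\sigma/\rho)$, we get $e^{-G}u_{xy}=C-2\sigma/\rho$ for a constant $C$.

Along the curve $y_\theta$, let $D=e^{-\phi}\,d/dx$ and $\delta=\rho D$.
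Equations \eqref{eq:ode} give
$$
D^2x=-G_x(Dx)^2,\qquad D^2y=-G_y(Dy)^2,\qquad Dx\,Dy=e^{-G}.
$$
Hence $D^2u=2e^{-G}u_{xy}$ by Lemma~\ref{lem:second}.
As $\delta\rho=Du/2$, it follows that
\begin{equation}\label{eq:rho}
\delta^2\rho=C\rho-2\sigma.
\end{equation}

Let $S=S_\theta(x)=\nabla_\theta\phi$ and $Y=\nabla_\theta y_\theta/Dy$.
Differentiating \eqref{eq:ode} in $\theta$ at fixed $x$ gives
$$
S'=G_{xy}\nabla_\theta y_\theta,\qquad (\nabla_\theta y_\theta)'=y_\theta'\,(2S-G_y\nabla_\theta y_\theta),
$$
that is,
\begin{equation}\label{eq:jacobi}
DS=\kappa Y,\qquad DY=2S.
\end{equation}
Consequently $\delta(\rho S)=(\delta\rho)S+\sigma Y/\rho$, and by \eqref{eq:rho},
$$
\delta^2(\rho S)=(\delta^2\rho+2\sigma)S=C\rho S.
$$
So $\rho$ and the two components of $\rho S$ solve the equation $\delta^3F=C\,\delta F$.
They are linearly independent because $S'\wedge S''\neq0$.
The solutions of this equation are spanned by $g_1^2,g_1g_2,g_2^2$, where $g_1,g_2$ are independent solutions of $\delta^2g=Cg/4$.
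Any basis of solutions therefore satisfies a nondegenerate homogeneous quadratic relation.
Dividing it by $\rho^2$, we see that an arc of the curve $S_\theta$ lies on a nondegenerate conic $Q$.

By analyticity, the whole of $S_\theta(\calX)$ lies on $Q$.
By \eqref{eq:score}, $S_\theta(y_\theta(x))=-S_\theta(x)$.
Thus $Q$ and $-Q$ share an arc, and so they coincide.
The connected set $S_\theta(\calX)$ contains opposite points, which is impossible on one branch of a hyperbola centered at $0$.
Hence $Q$ is an ellipse centered at $0$.

Write $S=M(\cos\alpha,\sin\alpha)^\top$ with a constant invertible matrix $M$.
Then
$$
\frac{(S\wedge DS)^3}{DS\wedge D^2S}=(\det M)^2.
$$
By \eqref{eq:jacobi}, $S\wedge Y$ is constant along the curve, and the same quotient equals $-\kappa\,(S\wedge Y)^2/2$.
So $\kappa$ is negative and constant along each curve $y_\theta$.
These curves pass through every point of $I\times\tilde I$ with an interval of slopes. Hence $d\kappa=0$.
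\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}\label{sec:end}

{\em The local form.}
Fix $y_0\in\tilde I$, and choose the coordinate $x$ on $I$ so that $G(x,y_0)=0$.
Since $G_{xy}=\kappa e^G$ with $\kappa$ constant, the function $G_{xx}-\frac12G_x^2$ does not depend on $y$. It is therefore zero.
By \eqref{eq:ode},
$$
\phi''=G_{xx}+G_{xy}y_\theta'=\tfrac12\phi'^2+\kappa e^{2\phi}.
$$
For $P=e^{-\phi}$ this reads $2PP''-P'^2=-2\kappa$, and differentiation gives $P'''=0$.
So $P$ is a quadratic polynomial with discriminant $2\kappa<0$.
In other words, $e^\phi$ is a fixed multiple of a Cauchy density.

We now return to the original densities.
We have found an analytic coordinate $T_0$ on an interval $I_0\subset\calX$, a neighborhood $U$ of some $\theta_0\in\Theta$, and an analytic map $\lambda:U\to\bbH$ such that
\begin{equation}\label{eq:local}
\frac{p_{\theta_0}}{p_\theta}=\frac{c_{\lambda(\theta_0)}(T_0)}{c_{\lambda(\theta)}(T_0)}\quad\mbox{on }U\times I_0.
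\end{equation}
After an affine change of $T_0$, we may assume $\lambda(\theta_0)=(0,1)$.

\medskip
{\em Continuation.}
The Cauchy score at $(0,1)$ is $e(T)=(2T,T^2-1)/(1+T^2)$.
It is an analytic diffeomorphism from $\bbR\cup\{\infty\}$ onto the unit circle.
On $I_0$ we have $S_{\theta_0}=\Lambda^\top e(T_0)$, where $\Lambda$ is the Jacobian matrix of $\lambda$ at $\theta_0$.
This matrix is invertible because $S\wedge S'\neq0$.
The analytic map $E=(\Lambda^\top)^{-1}S_{\theta_0}$ has norm $1$ on $I_0$, and hence on $\calX$.
Thus $T:=e^{-1}\circ E$ extends $T_0$ to $\calX$.

Next,
$$
\frac{c_{0,1}(T)}{c_{l,s}(T)}=A_0+A\cdot e(T),\qquad
A_0=\frac{1+l^2+s^2}{2s},\quad A=\Big(-\frac ls,\frac{1-l^2-s^2}{2s}\Big).
$$
This identifies $\bbH$ with the hyperboloid $A_0^2-|A|^2=1$, $A_0>0$.
Evaluating \eqref{eq:local} at three points of $I_0$ expresses $(A_0,A)$ linearly in three values of $p_{\theta_0}/p_\theta$.
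So $(A_0,A)$ extends analytically to $\Theta$, and it stays on the hyperboloid.
This extends $\lambda$ to $\Theta$. By analyticity,
$$
p_\theta=p_{\theta_0}\,\frac{c_{\lambda(\theta)}(T)}{c_{0,1}(T)}\quad\mbox{on }\Theta\times\calX.
$$
In particular, $T$ is sufficient.

Let $\mu$ be the law of $E$ under $p_{\theta_0}$.
Write $(A_0,A)=(1+|a|^2,-2a)/(1-|a|^2)$ with $a$ in the unit disc.
The condition $\int p_\theta=1$ says that
$$
\int\frac{1-|a|^2}{|e-a|^2}\,d\mu(e)=1
$$
for an open set of $a$.
The Poisson integral of $\mu$ is therefore identically $1$, and $\mu$ is uniform.
So $T$ has density $c_{0,1}$ under $p_{\theta_0}$, and density $c_{\lambda(\theta)}$ under $p_\theta$.

\medskip
{\em The case $n\geq3$.}
Take $\theta$ as in (B), and apply the case $n=2$ to small planar discs through $\theta$.
It shows that the components of $S_\theta$ are bounded.
It also shows that any two linear combinations $S_1,S_2$ of them which are orthonormal in $L^2(p_\theta)$ satisfy $S_1^2+S_2^2=2$, since this holds for the Cauchy family.
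Three orthonormal combinations would then give $S_1^2=1$.
As $\calX$ is connected, $S_1$ would be constant, contradicting (B).
This proves Theorem~\ref{thm:main}.

\subsection{Examples and the role of the hypotheses}

The statistic $T$ is the logarithm for the log-Cauchy family and a stereographic projection for the circular Cauchy family.
It need not be injective.
For the direction of a centered bivariate normal vector with unknown covariance of determinant $1$, it is the slope, which is two-to-one.

For a location-scale family satisfying the hypotheses, $T$ can be taken to be the identity.
Indeed, let $\phi$ be the logarithm of the standard density.
By Theorem~\ref{thm:main}, $(\phi',1+x\phi')$ lies on a centered ellipse, so $(1+(x-l)\phi')^2+s^2\phi'^2$ is constant for some $(l,s)\in\bbH$.
The constant is $1$, because $\phi'$ has mean zero and so vanishes somewhere.
Solving for $\phi'$ shows that the standard density is $c_{l,s}$.

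The following examples show that the main hypotheses are needed.
\begin{itemize}
\item {\em Two parameters.} Every location family with an even density is symmetric~\cite[Proposition 1]{NO}.
\item {\em Connectedness of $\calX$.} On two copies of $\bbR$, the model equal to $\frac12c_{l_1,1}$ on the first copy and $\frac12c_{l_2,1}$ on the second is analytic and symmetric.
\item {\em Analyticity.} Let $p$ be a smooth positive density which is constant on each of $n$ disjoint intervals.
In each interval, choose a nonzero smooth compactly supported vector field whose coefficient is even about the midpoint.
Let $\Phi_\theta$, $\theta\in\bbR^n$, be the composition of their flows, and let $p_\theta$ be the image of $p$ under $\Phi_\theta$.
Let $R$ reflect each interval and fix all other points.
Then $R\Phi_\theta R=\Phi_{-\theta}$, so $\Phi_{\theta_1+\theta_2}R$ exchanges $p_{\theta_1}$ and $p_{\theta_2}$.
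This $C^\infty$ model is symmetric and satisfies (B) and (C), for any $n$.
\end{itemize}
We do not know whether (C) can be removed.

\section{Isotropic models and harmonic manifolds}\label{sec:iso}

A Riemannian manifold is {\em harmonic} if, around every point, small geodesic spheres have constant mean curvature.
Equivalently, the volume density in normal coordinates is radial.
Examples are the flat spaces, the rank-one symmetric spaces, and the Damek-Ricci spaces~\cite{DR}; see~\cite{KP} for a survey.
On a harmonic manifold, we write $\varphi_\eta(r)$ for the radial solution of $\Delta\varphi=\eta\varphi$ with $\varphi(0)=1$.

\subsection{The Fisher-Rao manifold of an isotropic model}

In this subsection, gradients, Laplacians and distances on $\Theta$ refer to the Fisher metric.

\begin{theorem}\label{thm:iso}
Let $\calX$ be a compact connected manifold without boundary, of dimension $d\geq2$.
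Let $\Theta$ be a connected manifold of dimension $n>d$.
Assume that $p_\theta(x)$ is smooth and positive, that the Fisher metric is positive definite, and that the model is isotropic. Then:
\begin{enumerate}
\item[(i)] $n=d+1$. For every $\theta$, the score is a diffeomorphism from $\calX$ onto the sphere of radius $\sqrt n$ in $T_\theta\Theta$, and it is uniformly distributed under $p_\theta$.
\item[(ii)] For every $x$, the function $\theta\mapsto p_\theta(x)$ is harmonic.
\item[(iii)] $\Theta$ is a harmonic manifold with negative Ricci curvature. For nearby parameters at distance $r$,
\begin{equation}\label{eq:spherical}
\int p_{\theta_1}^{1-z}p_{\theta_2}^{z}\,dx=\varphi_{nz(z-1)}(r),\qquad z\in\bbR.
\end{equation}
\item[(iv)] If $\Theta$ is complete, it is diffeomorphic to $\bbR^n$, and \eqref{eq:spherical} holds for all pairs.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:nu}, formula \eqref{eq:spherical} determines all the $f$-divergences from the Fisher metric.

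\begin{proof}
(i) By Lemma~\ref{lem:nu}, the law of $p_{\theta_2}/p_{\theta_1}$ under $p_{\theta_1}$ depends only on $\chi(p_{\theta_1}:p_{\theta_2})$.
Take a curve starting from $\theta$ with unit velocity $v$.
At time $t$, its chi-squared divergence from $\theta$ is $t^2+o(t^2)$.
For small $\eps>0$, let $\theta_\eps$ be the first point of the curve where this divergence equals $\eps^2$.
Then
$$
\eps^{-1}(p_{\theta_\eps}/p_\theta-1)\longrightarrow\langle S_\theta,v\rangle
$$
uniformly on $\calX$.
The law of the left-hand side does not depend on $(\theta,v)$, so neither does the law of $\langle S_\theta,v\rangle$.
Hence the law of $S_\theta$ is rotation invariant.

The support of this law is $S_\theta(\calX)$.
It is connected, and it is Lebesgue-null because $d<n$.
So it is a single sphere, whose radius is $\sqrt n$ because $E_\theta|S_\theta|^2=n$.
By Sard's theorem, $d\geq n-1$, and thus $n=d+1$.

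Let $\omega$ be the uniform probability on the sphere, and let $\mathrm{Jac}$ be the Jacobian of $S_\theta$ with respect to $dx$ and $\omega$.
For every open set $O\subset\calX$,
$$
\int_Op_\theta\,dx\leq\omega(S_\theta(O))\leq\int_O|\mathrm{Jac}|\,dx.
$$
Therefore $|\mathrm{Jac}|\geq p_\theta>0$.
So $S_\theta$ is a local diffeomorphism from a compact manifold, and hence a covering of the sphere.
Since $d\geq2$, it is a diffeomorphism.

(ii) For each $x$, the field $V=\nabla\ell/\sqrt n$ is a unit gradient field on $\Theta$, so its integral curves are geodesics.
By (i), the map $(\theta,x)\mapsto V(\theta,x)$ is a diffeomorphism from $\Theta\times\calX$ onto the unit tangent bundle.
It sends the field $(V,0)$ to the generator of the geodesic flow.
It also sends the measure $p_\theta(x)\,d\mathrm{vol}(\theta)\,dx$ to the Liouville measure.
The geodesic flow preserves the Liouville measure, so $\mathrm{div}(pV)=0$.
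As $\nabla p=\sqrt n\,pV$, this is $\Delta p=0$.

(iii) From (i) and (ii) we get
\begin{equation}\label{eq:eigen}
\Delta p^z=nz(z-1)p^z,\qquad \Delta\ell=-n.
\end{equation}
Bochner's formula then gives $\mathrm{Ric}(\nabla\ell,\nabla\ell)=-|\mathrm{Hess}\,\ell|^2<0$.
Since $\nabla\ell$ takes every direction, the Ricci curvature is negative.

Suppose that a geodesic of length $r$ joins $\theta_1$ to $\theta_2$.
By (i), it is an integral curve of $V(\cdot,x)$ for some $x$, and $L(x)=\sqrt n\,r$ at this point.
On the other hand, $L\leq\sqrt n\,\mathrm{dist}(\theta_1,\theta_2)$ everywhere.
So the geodesic is minimizing, and $\max L=\sqrt n\,r$.
The number $\max L$ is the top of the support of $\nu$. Hence $r$ is a function of $\chi$.

Conversely, take two geodesics of the same length $r$, whose endpoints have divergences $\chi_1\leq\chi_2$.
By continuity, some initial segment of the second has divergence $\chi_1$.
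That segment must have length $r$, so $\chi_1=\chi_2$.
Thus $\chi$, and with it every $f$-divergence, is a function of $r$.

By \eqref{eq:eigen}, the left-hand side of \eqref{eq:spherical} is now a radial eigenfunction in $\theta_2$ on a normal ball around $\theta_1$, with value $1$ at the center.
For $z=2$, call it $\Phi(r)$.
Since $\Delta\Phi=2n\Phi>0$, the divergence theorem on geodesic balls gives $\Phi'(r)>0$ for $r>0$.
The mean curvature of the geodesic spheres is then
$$
\Delta r=\frac{2n\Phi-\Phi''}{\Phi'},
$$
which depends only on $r$.
Thus $\Theta$ is harmonic, and \eqref{eq:spherical} follows.

(iv) All geodesics are minimizing.
If $\Theta$ is complete, its exponential maps are therefore diffeomorphisms, and the argument above applies to all pairs.
\end{proof}

\begin{corollary}
In Theorem~\ref{thm:iso}, suppose that $\Theta$ is complete and that $d=2$ or $d=4$.
Then, after diffeomorphisms of $\calX$ and $\Theta$, the model is the spherical Cauchy family of~\cite{KM}:
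$$
p_a(x)=\left(\frac{1-|a|^2}{|x-a|^2}\right)^d,\qquad |x|=1,\quad |a|<1,
$$
with respect to the uniform probability on the unit sphere of $\bbR^{d+1}$.
\end{corollary}

\begin{proof}
Harmonic manifolds are Einstein, so they have constant curvature in dimension $3$.
They also have constant curvature in dimension $5$, by a theorem of Nikolayevsky~\cite{Nik}.
Thus $\Theta$ is a hyperbolic space, of curvature $-\alpha^2$ say.

Fix $x$ and put $b=-\ell/\sqrt n$, so that $|\nabla b|=1$ and $\Delta b=\sqrt n$.
Along gradient lines, the principal curvatures of the level sets of $b$ satisfy $\dot\lambda_i=\alpha^2-\lambda_i^2$.
They exist for all time, so $|\lambda_i|\leq\alpha$.
Their sum is constant, so $\lambda_i=\pm\alpha$.
By Cartan's identity~\cite{Cartan}, if a hypersurface of this space has exactly two distinct constant principal curvatures, their product is $\alpha^2$.
As $\Delta b>0$, all the $\lambda_i$ equal $\alpha$.

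Hence $b$ is a Busemann function up to an additive constant, and $\sqrt n=d\alpha$.
Use the ball model for $\Theta$, and identify $x$ with the direction of its score at the center.
Then $p_a/p_0$ is the stated expression, and $p_0$ is uniform by Theorem~\ref{thm:iso}(i).
\end{proof}

\subsection{Poisson kernels of harmonic manifolds}

Let $\Theta$ be a complete, simply connected, non-compact and non-flat harmonic manifold of dimension $n$.
We use three known facts.
\begin{itemize}
\item The exponential maps are diffeomorphisms, and the volume density $A(R)$ of the spheres has the property that $A'/A$ decreases to a limit $\beta>0$~\cite{KP}.
\item For a base point $o$ and a unit vector $v$ at $o$, the Busemann function
$$
b_v(\theta)=\lim_{R\to\infty}\big(\mathrm{dist}(\theta,\exp_oRv)-R\big)
$$
is smooth in $\theta$, with $|\nabla b_v|=1$ and $\Delta b_v=\beta$~\cite{RS,KP}.
\item For continuous compactly supported $F_1,F_2$, the integral $\int F_1(\mathrm{dist}(\theta_1,y))F_2(\mathrm{dist}(\theta_2,y))\,dy$ depends only on $\mathrm{dist}(\theta_1,\theta_2)$~\cite{Szabo}.
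By monotone convergence, this extends to all continuous $F_1,F_2\geq0$.
\end{itemize}

\begin{theorem}\label{thm:converse}
The functions $p_\theta(v)=e^{-\beta b_v(\theta)}$ are densities with respect to the uniform probability on the unit sphere at $o$.
They form an isotropic model with $n$ parameters on a sphere of dimension $n-1$.
Its Fisher metric is $\beta^2/n$ times the metric of $\Theta$.
\end{theorem}

The normalization of $p_\theta$ is known~\cite{KP}.
We obtain it along the way, by a limiting procedure of Patterson's type~\cite{Patterson}.

\begin{proof}
For $0\leq z\leq1$ and $\eps>0$, the quotient
$$
\frac{\int e^{-(z\beta+\eps)\mathrm{dist}(\theta_1,y)-(1-z)\beta\,\mathrm{dist}(\theta_2,y)}\,dy}{\int e^{-(\beta+\eps)\mathrm{dist}(o,y)}\,dy}
$$
is finite and depends on the pair only through $\mathrm{dist}(\theta_1,\theta_2)$.
Use polar coordinates $y=\exp_oRv$.
The radial probability density proportional to $A(R)e^{-(\beta+\eps)R}$ escapes to infinity as $\eps\to0$, because $A(R)e^{-\beta R}$ is nondecreasing.
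The differences $\mathrm{dist}(\theta_i,\exp_oRv)-R$ are bounded and converge to $b_v(\theta_i)$.
So the quotient tends to $\int p_{\theta_1}^zp_{\theta_2}^{1-z}\,dv$, which also depends only on the distance.

Taking $z=1$ and $\theta_2=\theta_1$ gives $\int p_{\theta_1}dv=\int p_o\,dv=1$.
By Lemma~\ref{lem:nu} and its proof, all the $f$-divergences are functions of the distance $r$.
In particular $1+\chi$ is radial, and it is an eigenfunction because $\Delta p^2=2\beta^2p^2$.
Thus $1+\chi=\varphi_{2\beta^2}(r)$.
This function is strictly increasing, since $(A\varphi')'=2\beta^2A\varphi>0$. So the model is isotropic.
Finally, $\chi=\beta^2r^2/n+o(r^2)$ identifies the Fisher metric.
\end{proof}

\begin{remark}
Theorem~\ref{thm:converse} applies to the non-symmetric Damek-Ricci spaces.
Isotropy of the divergences therefore does not require the isometries of $\Theta$ to act transitively on pairs of points at a given distance.
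We do not claim that the densities of Theorem~\ref{thm:converse} are always smooth in $v$.
Nor have we shown, beyond constant curvature, that the functions $-\ell/\sqrt n$ of Theorem~\ref{thm:iso} are Busemann functions.
\end{remark}

\begin{remark}
The condition $n>d$ is needed.
The von Mises-Fisher distributions with a fixed concentration form an isotropic model with $n=d$ and positive curvature.
Also, symmetry cannot replace isotropy when $d\geq2$.
The product of two circular Cauchy families is symmetric, with $d=2$ and $n=4$.
\end{remark}

\section{Symmetric $f$-divergences between matrix-variate $t$ distributions}\label{sec:matrix}

The multivariate Cauchy family with arbitrary scale matrices is not symmetric~\cite[\S4]{NO}.
Arbitrary scale matrices become compatible with symmetry when the observation has enough columns.
For $1\leq m\leq k$, consider on the real $m\times k$ matrices the $t$ densities~\cite{Dickey} with $k-m+1$ degrees of freedom,
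$$
p_{M,\Sigma}(X)\propto(\det\Sigma)^{k/2}\det\big(\Sigma+(X-M)(X-M)^\top\big)^{-k}.
$$
Here $M$ is any $m\times k$ matrix and $\Sigma$ is any positive definite $m\times m$ matrix.
The case $m=k=1$ is the Cauchy family.

\begin{proposition}
The model $(p_{M,\Sigma})$ is symmetric.
\end{proposition}

\begin{proof}
Let $d^*Y=(\det Y)^{-(m+1)/2}dY$ on the cone of positive definite matrices.
This measure is invariant under congruences and under inversion.
For $\mathrm{Re}\,a>(m-1)/2$ and $N$ positive definite,
$$
(\det N)^{-a}=\Gamma_m(a)^{-1}\int e^{-\tr\,YN}(\det Y)^a\,d^*Y.
$$
Take $a=k/2+\eta$ with $\eta=ikt$ and $t$ real.
This writes $p_{M,\Sigma}^{1/2+it}\in L^2$ as an absolutely convergent mixture of Gaussian functions.
With $\Xi=\xi\xi^\top/4$, its Fourier transform is
$$
C(t)\,e^{-i\langle\xi,M\rangle}(\det\Sigma)^{k/4}B_\eta,\qquad
B_\eta=(\det\Sigma)^{\eta/2}\int e^{-\tr(Y\Sigma+Y^{-1}\Xi)}(\det Y)^\eta\,d^*Y,
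$$
where $C(t)$ does not depend on $(M,\Sigma)$.

Since $k\geq m$, the matrix $\Xi$ is invertible for almost every $\xi$.
Let $H$ be the positive definite solution of $H\Sigma H=\Xi$.
The substitution $Y\mapsto HY^{-1}H$ gives $B_\eta=(\det\Xi)^\eta B_{-\eta}$, the classical reflection formula for Bessel functions of matrix argument~\cite{Herz}.
As $B_{-\eta}=\overline{B_\eta}$, the function $(\det\Xi)^{-\eta/2}B_\eta$ is real.
It is also even in $\xi$.

By Plancherel's formula, $\int p_{M_2,\Sigma_2}^{1/2+it}\,p_{M_1,\Sigma_1}^{1/2-it}$ is the Fourier transform at $M_2-M_1$ of a real even function, and so it is real.
As a function of $t$, this integral is the characteristic function of $\nu$.
Hence $\nu$ is even, and Lemma~\ref{lem:nu} applies.
\end{proof}

\appendix
\section{The second term of the Laplace expansion (proof of Lemma~\ref{lem:second})}\label{app}

Fix $(x_0,y_0)\in I\times\tilde I$.
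Introduce coordinates centered at this point by
$$
d\hat x=e^{G(x,y_0)}dx,\qquad d\hat y=e^{G(x_0,y)-G(x_0,y_0)}dy.
$$
The integrals in \eqref{eq:laplace} are unchanged.
We drop the hats until the last step.
Now $G(x,0)=G(0,y)=0$, so $\kappa=G_{xy}$ on the two axes.
Write
$$
G_{xy}=K+K_1x+K_2y+\tfrac12K_{11}x^2+K_{12}xy+\tfrac12K_{22}y^2+\cdots,\qquad K\neq0.
$$
Then
$$
G_x=Ky+K_1xy+\tfrac12K_2y^2+\tfrac12K_{11}x^2y+\tfrac12K_{12}xy^2+\tfrac16K_{22}y^3+\cdots.
$$

Consider a solution of \eqref{eq:ode} through the origin, with slope $a=e^{2\phi(0)}$.
We have $(\log y')'=G_x-G_yy'=O(x^2)$, so $y=ax+O(x^4)$.
Substituting in $\phi'=G_x$ and integrating gives
$$
\phi=\tfrac12\log a+\tfrac12Ka\,x^2+\big(\tfrac13K_1a+\tfrac16K_2a^2\big)x^3+\big(\tfrac18K_{11}a+\tfrac18K_{12}a^2+\tfrac1{24}K_{22}a^3\big)x^4+O(x^5).
$$
The expansion of $\psi(y)$ is obtained by replacing $a$ with $1/a$ and exchanging the indices $1$ and $2$.

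Let $a$ and $b$ be the slopes for $\theta_1$ and $\theta_2$.
They are distinct, and $(a,b)$ ranges over an open set.
Near $x=0$,
$$
r-L=\alpha_2x^2+\alpha_3x^3+\alpha_4x^4+O(x^5),\qquad
\sqrt{p_{\theta_1}p_{\theta_2}}=(ab)^{1/4}\big(1+\beta_2x^2+O(x^3)\big),
$$
where
\begin{align*}
\alpha_2&=\tfrac12(a-b)K, & \alpha_3&=\tfrac16(a-b)\big(2K_1+K_2(a+b)\big),\\
\beta_2&=\tfrac14K(a+b), & \alpha_4&=\tfrac1{24}(a-b)\big(3K_{11}+3K_{12}(a+b)+K_{22}(a^2+ab+b^2)\big).
\end{align*}
Laplace's method gives
$$
\calI_x(k)=(ab)^{1/4}\sqrt{\frac{\pi}{k\alpha_2}}\Big(1+\frac{C_x}{k}+O(k^{-2})\Big),\qquad
C_x=\frac{\beta_2}{2\alpha_2}-\frac{3\alpha_4}{4\alpha_2^2}+\frac{15\alpha_3^2}{16\alpha_2^3}.
$$
That is,
\begin{align*}
24K^3(a-b)\,C_x={}&6K^3(a+b)-3K\big(3K_{11}+3K_{12}(a+b)+K_{22}(a^2+ab+b^2)\big)\\
&+5\big(2K_1+K_2(a+b)\big)^2.
\end{align*}
The corresponding coefficient $C_y$ of $\calI_y(k)$ is obtained by replacing $(a,b)$ with $(1/b,1/a)$ and exchanging the indices.
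The leading factor is unchanged by this operation, and
\begin{align*}
24K^3(a-b)\,C_y={}&6K^3(a+b)-3K\Big(3K_{22}\,ab+3K_{12}(a+b)+K_{11}\frac{a^2+ab+b^2}{ab}\Big)\\
&+5ab\Big(2K_2+K_1\frac{a+b}{ab}\Big)^2.
\end{align*}
In the difference, the terms in $K^3$, $KK_{12}$ and $K_1K_2$ cancel, leaving
$$
24K^3\,(C_x-C_y)=(a-b)\left[(5K_2^2-3KK_{22})-\frac{5K_1^2-3KK_{11}}{ab}\right].
$$
By \eqref{eq:laplace}, $C_x=C_y$.
Since $ab$ varies over an interval, we conclude that
$$
3KK_{11}=5K_1^2,\qquad 3KK_{22}=5K_2^2.
$$

These equations say that $u=|\kappa|^{-2/3}$ satisfies $u_{\hat x\hat x}=u_{\hat y\hat y}=0$ at the origin.
In the original coordinates, $\partial_{\hat x}=e^{-G}\partial_x$ along $y=y_0$, so
$$
u_{\hat x\hat x}=e^{-2G}(u_{xx}-G_xu_x).
$$
The same holds in $y$, up to a positive constant factor.
Since $(x_0,y_0)$ was arbitrary, Lemma~\ref{lem:second} follows. \hfill QED.

\end{document}
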